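\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Fh}{\widehat{F}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tor}{\operatorname{tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title[Odd torsion and the two-loop part of the $Y$-filtration]{Odd torsion and the two-loop part of the $Y$-filtration of the monoid of homology cylinders}
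\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nozaki, Sato, and Suzuki proved that the torsion subgroup of $Y_6\IC/Y_7$ over a surface of genus $g$ is $(\Z/3\Z)^r$ with $\binom{2g}{2}\le r\le 4g^2$.
We show that $r=g(2g+1)$ and determine the kernel of the surgery map in degree $6$.
More generally, we determine $Y_n\IC/Y_{n+1}$ for every $n\geq 2$, away from the prime $2$ and modulo claspers with at least three loops, in terms of theta graphs decorated by the fundamental group of the surface.
As an application, for $g\ge2$, every finite abelian group of odd order embeds in $Y_n\IC/Y_{n+1}$ for all sufficiently large $n$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a compact connected oriented surface $\Sigma_{g,1}$ of genus $g\ge1$ with connected boundary, and put $F=\pi_1\Sigma_{g,1}$ and $H=H_1(\Sigma_{g,1};\Z)$.
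The Torelli group of $\Sigma_{g,1}$ embeds in the monoid $\IC$ of homology cylinders.
Goussarov~\cite{Gou99} and Habiro~\cite{Hab00} defined the $Y$-filtration $\{Y_n\IC\}_n$, a counterpart for $\IC$ of the lower central series.
For $n\ge2$, clasper surgery gives a surjection
\[
\s_n\colon \A^c_n=\bigoplus_{l\ge0}\A^c_{n,l}\to Y_n\IC/Y_{n+1},
\]
where $\A^c_{n,l}$ is the module of connected Jacobi diagrams with $n$ trivalent vertices and first Betti number $l$.
Cheptea, Habiro, and Massuyeau~\cite{CHM08} proved with the LMO functor that $\s_n$ is an isomorphism over $\Q$.
The remaining problem is to find out which torsion elements of $\A^c_n$ survive.

The groups $Y_n\IC/Y_{n+1}$ were computed for $n\le2$ by Massuyeau and Meilhan~\cite{MM03,MM13}, and for $n=3,4$ by Nozaki, Sato, and Suzuki~\cite{NSS22a,NSS22b}.
Elements of order $2$ occur in odd degrees \cite{CST16,NSS22a}, and Faes, Massuyeau, and Sato~\cite{FMS26} recently studied the symplectic action on them.
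Torsion of odd order was found by Nozaki, Sato, and Suzuki, who proved in \cite[Theorem~1.2]{NSS24} that
\[
\tor(Y_6\IC/Y_7)\cong(\Z/3\Z)^r,\qquad \tbinom{2g}{2}\le r\le 4g^2.
\]
This group is generated by the images of certain theta diagrams $\theta(ab;a;a)$, with $a,b\in\{1^\pm,\dots,g^\pm\}$ (see Section~\ref{subsec:Jacobi}).
They left open whether $\theta(ab;a;a)-\theta(ba;b;b)$ lies in $\Ker\s_6$ \cite[Remark~4.11]{NSS24}.
We answer this question and determine $r$.

\begin{theorem}\label{thm:six}
The kernel of $\s_6$ is a $\Z/3\Z$-vector space of dimension $g(2g-1)$, with basis the elements $\theta(ab;a;a)-\theta(ba;b;b)$, one for each unordered pair of distinct labels.
The assignment $\s_6(\theta(ab;a;a))\mapsto ab$ is an isomorphism of $\mathrm{Sp}(2g,\Z)$-modules
\[
\tor(Y_6\IC/Y_7)\cong\Sym^2(H/3H).
\]
In particular, $r=g(2g+1)$.
\end{theorem}

The new relation comes from a description of the two-loop part that holds in every degree.
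Let $\B$ be the free abelian group on the triples $\ang{g_1;g_2;g_3}$ of elements of $F$, where triples are identified under permutations and by
\begin{equation}\label{eq:triples}
\ang{g_1;g_2;g_3}=\ang{hg_1h';hg_2h';hg_3h'}=\ang{g_1^{-1};g_2^{-1};g_3^{-1}}\qquad(h,h'\in F).
\end{equation}
Extend the symbol trilinearly to $\Z[F]$, and let $I\subset\Z[F]$ be the augmentation ideal.
Let $\B^u$ be the sum of the subgroups $\ang{I^{r_1};I^{r_2};I^{r_3}}$ with $r_1+r_2+r_3=u$, and put $\gr^u\B=\B^u/\B^{u+1}$.
There is a natural surjection $\eta\colon\A^c_{n,2}\to\gr^{n-2}\B$, defined in Section~\ref{subsec:beads}.
Finally, let $L_n$ be the intersection of $Y_n\IC/Y_{n+1}$ with the subgroup of $\IC/Y_{n+1}$ generated by surgeries along connected leafless graph claspers with first Betti number at least $3$.

\begin{theorem}\label{thm:main}
For every $n\ge2$, the group $L_n$ contains $\s_n(\bigoplus_{l\ge3}\A^c_{n,l})$ as a subgroup of finite index, and there is an isomorphism
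\[
\frac{Y_n\IC/Y_{n+1}}{L_n}\otimes\Z[\tfrac12]\cong
\bigl(\A^c_{n,0}\oplus\A^c_{n,1}\oplus\gr^{n-2}\B\bigr)\otimes\Z[\tfrac12]
\]
which sends $\s_n(J_0+J_1+J_2)$ to $(J_0,J_1,\eta(J_2))$ for $J_l\in\A^c_{n,l}$.
\end{theorem}

Although $\B$ is free, its associated graded module has a great deal of torsion.

\begin{theorem}\label{thm:torsion}
\textup{(1)} For $k\ge1$, the group $Y_{6k}\IC/Y_{6k+1}$ contains a $\Z/3\Z$-vector space of dimension $\binom{2g+2k-1}{2k}$.

\textup{(2)} Let $g\ge2$, let $p$ be an odd prime, and let $e,\rho\ge1$.
Then $Y_n\IC/Y_{n+1}$ contains $(\Z/p^e\Z)^\rho$ whenever $n\ge 2p^e(p\rho+1)+3$.
Hence every finite abelian group of odd order embeds in $Y_n\IC/Y_{n+1}$ for all sufficiently large $n$.
\end{theorem}

Claspers with null-homotopic leaves, and their reduction to trivalent graphs decorated by a fundamental group, are due to Garoufalidis and Levine~\cite{GL01} and to Garoufalidis and Rozansky~\cite{GR04}.
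For the passage between beads and legs, see also Garoufalidis and Kricker~\cite{GK04}.
We adapt their calculus to the groups $\IC/Y_{N+1}$, which gives an upper bound in every loop order.
The matching lower bound for two loops comes from a $p$-adic approximation argument.
From the LMO functor we need only the fact that $\s_n\otimes\id_\Q$ is injective.

For $n\ge7$, Theorem~\ref{thm:main} falls short of a full computation of $Y_n\IC/Y_{n+1}$: we determine neither the $2$-primary torsion nor the torsion of $L_n$.

\subsection*{Organization of this paper}
Section~\ref{sec:prelim} fixes notation and lists the results that we quote.
In Section~\ref{sec:hom}, we construct surgery maps on graphs with beads and prove Theorem~\ref{thm:main}.
Theorems~\ref{thm:six} and~\ref{thm:torsion} are proved in Section~\ref{sec:comp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Homology cylinders}
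We follow the conventions of \cite[Section~2]{NSS24} and write $M_0=\Sigma_{g,1}\times[-1,1]$.
For every $N$, the quotient $\G_N=\IC/Y_{N+1}$ is a finitely generated nilpotent group \cite[Section~8.5]{Hab00}.
We write $Y_n$ for the image of $Y_n\IC$ in $\G_N$, and $[C]\in\G_N$ for the result of surgery on $M_0$ along a clasper $C$.

For each label $a\in\{1^\pm,\dots,g^\pm\}$, let $x_a\in F$ be the standard generator represented by a leaf with that label.
We regard the labels as a basis of $H$.
The Magnus expansion identifies $\bigoplus_r I^r/I^{r+1}$ with the tensor algebra $T(H)$, the class of $x_a-1$ being $a$.

\subsection{Jacobi diagrams}\label{subsec:Jacobi}
The $\Z$-module $\A^c_{n,l}$ is generated by connected Jacobi diagrams with legs labeled by $\{1^\pm,\dots,g^\pm\}$, modulo the AS, IHX, and self-loop relations.
For $n\ge2$, the last relation follows from IHX.
If $l\ge2$, a diagram in $\A^c_{n,l}$ has $n-2l+2$ legs.
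It consists of a trivalent graph with $2l-2$ vertices, its \emph{spine}, and of rooted trees attached to the edges of the spine.

Orient the three edges of a planar theta graph from one vertex to the other.
For words $v_1,v_2,v_3$ in the labels, let $\theta(v_1;v_2;v_3)$ be the diagram in which the legs are attached on the left of the edges and spell $v_i$ along the $i$th edge.
Up to sign, this is the notation of \cite{NSS24}.
We extend it trilinearly to $T(H)$.
It is symmetric in $v_1,v_2,v_3$.
For a Lie element $w$, the IHX relation gives
\begin{equation}\label{eq:vertex}
\theta(wv_1;v_2;v_3)+\theta(v_1;wv_2;v_3)+\theta(v_1;v_2;wv_3)=0,
\end{equation}
and the same identity with $w$ multiplied on the right.

We quote the following results.
\begin{itemize}
\item[(J1)] For $n\ge2$, the map $\s_n$ is surjective and $\Ker\s_n$ is finite \cite[Section~8.5]{Hab00}, \cite[Theorem~7.11]{CHM08}.
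\item[(J2)] The torsion subgroups of $\A^c_{n,0}$ and $\A^c_{n,1}$ are killed by $2$ \cite[Corollary~1.2]{CST12}, \cite[Proposition~5.2]{NSS22a}.
\item[(J3)] We have $\A^c_{4,3}\cong\Z$, generated by the tetrahedron, and $\A^c_{5,3}=0$.
The module $\A^c_{6,l}$ is free for $l\ne2$, and $\tor\A^c_{6,2}$ is a $\Z/3\Z$-vector space with basis the $4g^2$ diagrams $\theta(ab;a;a)$.
See \cite[Sections~4.1 and~4.2]{NSS24}; the last statement uses a computer calculation there.
\end{itemize}

\subsection{Claspers}
The degree of a connected graph clasper is its number of nodes.
A \emph{forest of degree $\ge k$} is a disjoint union of tree claspers, each of degree at least $k$.
All trees in our forests have degree at least $2$.
The following facts hold in any compact oriented $3$-manifold $V$, relative to the boundary.
See \cite{Hab00,GGP01}, \cite[Sections~2 and~3.3]{Mei06}, and \cite{Mas23}.
\begin{itemize}
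\item[(C1)] Two moves preserve the result of surgery \cite[Proposition~2.7]{Hab00}.
First, an edge may be cut by inserting a Hopf pair of small leaves.
Second, a node and two leaves $K,L$ adjacent to it may be replaced by one leaf, the boundary of the plumbing of $K$ and $L$.
This leaf lies near the part removed and represents a commutator of $K^{\pm1}$ and $L^{\pm1}$.
\item[(C2)] If $C$ is a forest and $V'$ is $Y_k$-equivalent to $V_C$, then $V'\cong V_{C\cup E}$ for some forest $E\subset V\setminus C$ of degree $\ge k$.
\item[(C3)] For a tree $T$ of degree $k\ge2$, the following hold up to $Y_{k+1}$-equivalence.
\begin{itemize}
\item[(a)] An edge may be band-summed with a framed knot.
\item[(b)] If an arc cuts a leaf into two framed knots, then $T$ may be replaced by a disjoint union of two copies of $T$, each having one of these knots in place of the leaf.
\item[(c)] The tree $T$ cancels against a copy with a half-twist in one edge. The IHX relation holds, with the signs for which $\s_k$ is well defined.
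\item[(d)] If a leaf, with any framing, bounds a disk whose interior misses $T$, then surgery along $T$ is trivial.
\item[(e)] A crossing between $T$ and another tree may be changed.
\end{itemize}
\end{itemize}

\subsection{Graphs with beads}\label{subsec:beads}
Let $l\ge2$.
Consider pairs consisting of a connected vertex-oriented trivalent graph $\Gamma$ with $b_1(\Gamma)=l$ and a homotopy class of maps $\Gamma\to M_0$.
Let $\B_l$ be the module generated by the isomorphism classes of these pairs, modulo AS and IHX.
In an IHX relation, the three maps factor through one map of the common contracted graph.

A homotopy class is specified by a \emph{bead} in $F$ on each oriented edge.
Reversing an edge inverts its bead.
The \emph{holonomy relation} says that the three beads leaving a vertex may be multiplied on the left by a common element of $F$.
We allow beads in $\Z[F]$ by multilinearity.
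Let $\B_l^u$ be spanned by the graphs whose beads lie in ideals $I^{r_e}$ with $\sum_e r_e=u$.

A map $F^i\to F^j$ given by words is composed of homomorphisms, multiplications, and inversions, so it respects the powers of the augmentation ideals.
Therefore, to span $\B_l^u$, it is enough to use graphs whose beads are trivial on a spanning tree.

We now define
\[
\eta\colon\A^c_{n,l}\to\gr^{u}\B_l,\qquad u=n-2l+2.
\]
Orient the edges of the spine of a diagram and use AS to put all the attached trees on their left.
Read each tree as a Lie element of $T(H)$, with the convention under which IHX along an edge becomes $[v,w]=vw-wv$.
The product of these elements along an edge lies in some $I^r/I^{r+1}$, and we take any lift of it as the bead.

Inversion induces the antipode of $T(H)$, so the orientations of the edges do not matter, and AS is respected.
An IHX relation inside a tree is the Jacobi identity, and one between two vertices of the spine is a relation in $\B_l$.
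An IHX relation at a point where a tree is attached is either $[v,w]=vw-wv$ or a relation of the form \eqref{eq:vertex}.
The latter is the leading term of the holonomy relation for a group commutator that lifts $w$.
Thus $\eta$ is well defined, and it is clearly surjective.

\begin{lemma}\label{lem:theta}
Sending $\ang{g_1;g_2;g_3}$ to the theta graph with beads $g_1,g_2,g_3$ defines a filtered isomorphism $\B\cong\B_2$.
\end{lemma}

\begin{proof}
Each automorphism of the theta graph reverses an even number of vertex orientations.
Hence the theta graphs modulo AS form exactly the free module $\B$.
The only other trivalent graph with $b_1=2$ is the dumbbell.
Every IHX relation consists of two thetas and one dumbbell, and expresses the dumbbell as a difference of the thetas by resolving its bridge.
This expression is compatible with isomorphisms, AS, and the filtration, so it defines the inverse map.
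\end{proof}

For the corresponding reduction of Jacobi diagrams to theta diagrams, see \cite[Proposition~4.2]{NSS22b}.

\section{Homomorphisms induced by null claspers}\label{sec:hom}

We fix $N\geq 2$ and work in $\G_N$.

\subsection{Definition of $f_l$}
Call a clasper in $M_0$ \emph{null} if all its leaves are null-homotopic in $M_0$.
Call a connected submanifold $V\subset M_0$ \emph{null} if $\pi_1V\to F$ is trivial.
A regular neighborhood of a null tree is null, and every clasper in a null submanifold is null.
For $k\ge2$, let $\N_k\subset\G_N$ be the subgroup generated by the classes of null forests of degree $\ge k$.
It is trivial for $k>N$.

\begin{lemma}\label{lem:split}
Let $C$ and $D$ be disjoint null forests, with $D$ of degree $\ge k$.
Then $[C\cup D]$ belongs to both $[C][D]\N_{k+1}$ and $[D][C]\N_{k+1}$.
\end{lemma}

\begin{proof}
We use descending induction on $k$, the case $k>N$ being clear.
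Move $C$ into the lower half of $M_0$ and $D$ into the upper half by two independent isotopies.
This changes $C\cup D$ by finitely many crossing changes, each between a tree of $C$ and a tree of $D$.
A regular neighborhood $V$ of these two trees and of the ball containing the crossing is null.
By (C3)(e) and (C2), applied in $V$, the crossing change has the same effect as adding a null forest of degree $\ge k+1$.
By induction, this multiplies the class on the right by an element of $\N_{k+1}$.
The other order is treated in the same way.
\end{proof}

In particular $[C]^{-1}[D][C]\in[D]\N_{k+1}$.
Ascending chains of subgroups of $\G_N$ stabilize, so $\N_k$ is normal in $\N_2$.
Moreover, $\N_k/\N_{k+1}$ is abelian and generated by null trees of degree $k$.
We write it additively.
Lemma~\ref{lem:split} and (C2) also give the following principle.
\begin{quote}
$(*)$ If $C$ and $C'$ are forests of trees of degree $k$ in a null submanifold $V$, and $V_C$ is $Y_{k+1}$-equivalent to $V_{C'}$, then $\sum_{T\subset C}[T]=\sum_{T\subset C'}[T]$ in $\N_k/\N_{k+1}$.
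\end{quote}

Cutting the edges outside a spanning tree turns a connected null graph clasper $G$ of degree $k$ into a null tree.
Hence $G$ has a class in $\N_k/\N_{k+1}$.

\begin{lemma}\label{lem:contract}
This class has the following properties.
\begin{enumerate}
\item It is unchanged by a full twist in an edge and by a crossing change involving an edge.
It changes sign under a half-twist in an edge, satisfies IHX, and is additive when a leaf is cut into two null-homotopic leaves.
It vanishes if a leaf bounds a disk whose interior misses $G$.
\item Suppose that a $0$-framed leaf $\ell'$ bounds a disk $D$ whose interior meets the leaves transversally at points $q_1,\dots,q_r$.
Then $[G]=\sum_i\pm[G_i]$, the signs being those of the intersections.
Here $G_i$ is obtained by deleting $\ell'$ and the leaf $\ell$ through $q_i$, and joining their edges by a path which follows $\ell$ to $q_i$ and continues in $D$.
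\item The group $\N_k/\N_{k+1}$ is generated by connected leafless graph claspers of degree $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cut $G$ into a tree, away from the place of the modification.
A full twist in an edge is a band sum with a small framed unknot, and a crossing change is a band sum with a small meridian of the other strand.
Let $V$ be a regular neighborhood of the tree together with the knot and band, arc, ball, or disk that the move uses.
In each case $\pi_1V$ is generated by loops that are null-homotopic in $M_0$.
Now apply (C3) in $V$ and use $(*)$.

(2) By (1), we may disregard intersections of disks with edges.
Cutting $\ell'$ along arcs in $D$ reduces us to the case $r\le1$, and the case $r=0$ is in (1).
If $r=1$, cut $\ell$ near $q_1$ into a small meridian of $\ell'$ and a null-homotopic leaf that misses $D$.
The second term vanishes by (1).
The first contains a Hopf pair, which (C1) turns into an edge.
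Changing the sign of the Hopf pair inserts a half-twist in this edge.

(3) Let $\ell$ be a leaf of $G$.
Since $\ell$ is null-homotopic, crossing changes and changes of framing turn it into a small $0$-framed unknot, for which the class vanishes.
By (1), each step that alters the class does so by $\pm[G']$, where $G'$ has, in place of $\ell$, a small framed unknot or a small meridian of a leaf.
By (1) and (2), the class $[G']$ is either zero or, up to sign, that of a connected null clasper with two leaves fewer.
We conclude by induction on the number of leaves.
\end{proof}

A trivalent graph has an even number of vertices, so $\N_{2l-1}=\N_{2l}$.
Put $\LL_l=\N_{2l-2}$ for $l\ge2$.
By Lemma~\ref{lem:contract}(3), this is the subgroup generated by connected leafless graph claspers with first Betti number at least $l$.
In particular, for $n\le N$, the group $L_n$ of the introduction is $(\LL_3\cap Y_n)/(\LL_3\cap Y_{n+1})$.

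Given a generator of $\B_l$, thicken the graph to an oriented surface using its vertex orientations, and embed it in the prescribed homotopy class.
Two such embeddings differ by isotopies, crossing changes, and full twists.
Reversing a vertex orientation amounts to three half-twists.
Lemma~\ref{lem:contract} therefore gives a surjective homomorphism
\[
f_l\colon\B_l\to\LL_l/\LL_{l+1}.
\]

\subsection{Comparison with the surgery map}

\begin{proposition}\label{prop:legs}
Let $l\ge2$, $u\ge0$, and $n=2l-2+u$.
\begin{enumerate}
\item The group $f_l(\B_l^u)$ lies in the image of $\LL_l\cap Y_n$. In particular, it is zero if $n>N$.
\item Let $n\le N$ and $J\in\A^c_{n,l}$.
There are $y\in\LL_l\cap Y_n$ and $\beta\in\B_l^u$ such that $y$ represents $\s_n(J)$, the image of $y$ in $\LL_l/\LL_{l+1}$ is $f_l(\beta)$, and $\beta$ lifts $\pm\eta(J)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with an oriented leafless graph clasper with first Betti number $l$, and choose a spanning tree.
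Attach $u$ new edges, ending in arbitrary leaves, on the left of the oriented edges outside the spanning tree.
This gives a clasper $G$ of degree $n$, whose class we now compute.

Consider an edge outside the spanning tree, with bead $h$.
Let $K_1,\dots,K_r\in F$ be the classes of the leaves attached to it, in order, based at its initial vertex along the edge.
Cut the edge near its end by a Hopf pair $(\mu,\ell')$.
Applying the second move of (C1) $r$ times replaces $K_1,\dots,K_r,\mu$ and the $r$ nodes by a single leaf $\ell$, which is an iterated commutator of the shape $[K_1,[K_2,\dots,[K_r,\mu]\dots]]$.
Since $\mu$ is null-homotopic, so is $\ell$.
Doing this on all $l$ edges turns $G$ into a null tree of degree $2l-2$.
Thus $[G]\in\LL_l$.

The small disk bounded by $\ell'$ meets $\ell$ once for each occurrence of $\mu^{\pm1}$ in the commutator, and meets no other leaf.
By Lemma~\ref{lem:contract}(2), the pair $(\ell,\ell')$ contracts to an edge whose bead is $(\partial\ell/\partial\mu)h$, the Fox derivative being evaluated in $\Z[F]$.
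If $L$ maps to $1\in F$ and $K$ does not involve $\mu$, any commutator of $K^{\pm1}$ and $L^{\pm1}$ has derivative $\pm(K^{\pm1}-1)\,\partial L/\partial\mu$.
All the steps use the same local move, so the bead is
\begin{equation}\label{eq:bead}
\varepsilon^r(K_1^{\varepsilon'}-1)\cdots(K_r^{\varepsilon'}-1)\,h,
\end{equation}
where the signs $\varepsilon,\varepsilon'$ depend only on orientation conventions.

As $K_1,\dots,K_r,h$ vary, the elements \eqref{eq:bead} span $I^r$.
This proves (1).
For (2), use IHX to expand the attached trees of $J$ into legs and to push the legs off a spanning tree of the spine.
Then $\s_n(J)$ is represented by a product $y$ of elements $[G]^{\pm1}$ with $G$ as above.
By \eqref{eq:bead}, the corresponding element $\beta$ lifts $(\varepsilon\varepsilon')^u\eta(J)$.
\end{proof}

\begin{proposition}\label{prop:rank}
Let $l\ge2$, $u\geq 0$, and $n=2l-2+u\le N$.
The surjection
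\[
\A^c_{n,l}\xrightarrow{\ \eta\ }\gr^u\B_l\to f_l(\B_l^u)/f_l(\B_l^{u+1})
\]
has finite kernel, and so does $f_l\colon\B_l/\B_l^{N-2l+3}\to\LL_l/\LL_{l+1}$.
Moreover, for all $2\le m\le N$, the group $(\LL_l\cap Y_m)/(\LL_l\cap Y_{m+1})$ contains $\s_m(\bigoplus_{l'\ge l}\A^c_{m,l'})$ as a subgroup of finite index.
\end{proposition}

\begin{proof}
Put $R_l=\sum_{l'\ge l}\sum_{m\le N}\rank\A^c_{m,l'}$.
The displayed surjections, for all $l'\ge l$, map onto the successive quotients of a finite subnormal series of $\LL_l$.
Hence the Hirsch length of $\LL_l$ is at most $R_l$.
On the other hand, the containments in the last assertion hold by Proposition~\ref{prop:legs}(2).
By (J1), they show that the Hirsch length is at least $R_l$.
Thus no rank is lost in either estimate, and all the assertions follow.
\end{proof}

\subsection{Invariants of theta graphs}\label{subsec:inv}
Proposition~\ref{prop:rank} determines $\Ker f_2$ only up to torsion in a finite truncation of $\B$.
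We now show that this torsion disappears in the limit.

Every generator of $\B$ has the form $\ang{a;b;1}$.
So $\B$ is the free module on the orbits of pairs $(a,b)\in F\times F$ under simultaneous conjugation and a group $\D$ of order $12$.
The group $\D$ acts on conjugacy classes of pairs, and is generated by
\[
(a,b)\mapsto(b,a),\qquad(a,b)\mapsto(ab^{-1},b^{-1}),\qquad(a,b)\mapsto(a^{-1},b^{-1}).
\]
The subgroup $\B^u$ is the image of the $u$th power of the augmentation ideal of $\Z[F\times F]$.

Fix a prime $p$ and let $\Fh$ be the pro-$p$ completion of $F$.
The next lemma belongs to the circle of results on pointwise inner automorphisms that goes back to Jarden and Ritter~\cite{JR80}.
Closely related statements on closed subgroups appear in \cite[Section~2]{MST26}.

\begin{lemma}\label{lem:conj}
Let $a,b,a',b'\in\Fh$.
If $w(a,b)$ is conjugate to $w(a',b')$ for every word $w$ in two letters, then the pairs $(a,b)$ and $(a',b')$ are simultaneously conjugate.
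\end{lemma}

\begin{proof}
By compactness, the hypothesis extends to all $w$ in the free pro-$p$ group of rank $2$.
Let $A$ be the closed subgroup generated by $a$ and $b$.
Then there is a continuous homomorphism $\phi\colon A\to\Fh$ with $\phi(a)=a'$ and $\phi(b)=b'$, such that $\phi(x)$ is conjugate to $x$ for every $x\in A$.
If $A$ is procyclic, we are done.
Otherwise $A$ is free with basis $a,b$.
By the pro-$p$ version of M.~Hall's theorem \cite{Lub82}, \cite[Theorem~9.1.19]{RZ10}, this basis extends to a basis of an open subgroup $U\subset\Fh$.

Let $W\subset U$ be an open normal subgroup of $\Fh$.
The finite group $\Fh/W$ acts on the free $\Z_p$-module $W^{\mathrm{ab}}$.
The kernels of the finitely many homomorphisms
\[
A\cap W\to W^{\mathrm{ab}},\qquad x\mapsto[\phi(x)]-h\cdot[x]\qquad(h\in\Fh/W)
\]
cover $A\cap W$, so one of them is open.
Since $W^{\mathrm{ab}}$ is torsion-free, that homomorphism is zero.
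Choose $h_W\in\Fh$ representing the corresponding $h$.
For $y\in A$ and $x\in A\cap W$, we get
\[
\phi(y)h_W\cdot[x]=[\phi(yxy^{-1})]=h_Wy\cdot[x].
\]
Hence $y^{-1}h_W^{-1}\phi(y)h_W$ maps into the subgroup $S\subset\Fh/W$ that fixes the image of $A\cap W$ in $W^{\mathrm{ab}}$ pointwise.

We claim that $S\cap(U/W)=1$.
The module $W^{\mathrm{ab}}$ is the first homology, over $\Z_p$, of the Cayley graph of $U/W$ for the chosen basis.
The image of $A\cap W$ is the first homology of the subgraph $\Gamma$ which is the Cayley graph of $\bar A=AW/W$ for the generators $a,b$.
It has rank $|\bar A|+1$.
An element of $U/W$ outside $\bar A$ moves $\Gamma$ off itself.
A non-trivial element of $\bar A$ acts freely on $\Gamma$, so it has trace $1$ on $H_1(\Gamma)$ by the Lefschetz formula.
Neither acts trivially on $H_1(\Gamma)$, which proves the claim.

It follows that $|S|$ divides the $p$-power $q=[\Fh:U]$, and so $(y^{-1}h_W^{-1}\phi(y)h_W)^q\in W$.
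Let $W$ run through a cofinal sequence along which $h_W$ converges, say to $h$.
Then $(y^{-1}h^{-1}\phi(y)h)^q=1$.
As $\Fh$ is torsion-free, $\phi(y)=hyh^{-1}$ for all $y\in A$.
\end{proof}

\begin{proposition}\label{prop:prozero}
For every prime $p$ and every $u$, there is $u'\ge u$ such that the torsion subgroup of $\B/\B^{u'}$ maps to zero in $(\B/\B^u)\otimes\Z_{(p)}$.
\end{proposition}

\begin{proof}
Call a $\Q_p$-valued function on $F$ or $F\times F$ \emph{polynomial} if its linear extension kills a power of the augmentation ideal.
Polynomial functions form an algebra, are preserved by word maps, and extend continuously to the pro-$p$ completion.

Polynomial class functions separate the conjugacy classes of $\Fh$.
Indeed, $\Z_p[[\Fh]]$ is a ring of non-commutative power series.
Its quotient by the closed span of the commutators is a product of copies of $\Z_p$ indexed by cyclic words, and each coordinate is a polynomial class function.
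Two non-conjugate elements remain non-conjugate in some finite quotient of $\Fh$, so they have different images in this product.

By Lemma~\ref{lem:conj}, the conjugation-invariant polynomial functions on $F\times F$ therefore separate the points of the compact Hausdorff space $X=(\Fh\times\Fh)/\text{conjugation}$.
Kaplansky's theorem~\cite{Kap50} states that a unital $\Q_p$-algebra of continuous functions that separates the points of such a space is uniformly dense among all continuous $\Q_p$-valued functions.

Let $\chi\colon\B/\B^u\to\Z/p^e\Z$ be a homomorphism.
As a function on $F\times F$, it factors through a finite $p$-group, so it defines a $\D$-invariant locally constant function on $X$.
Lift its values to $\Z_p$ by a section of $\Z_p\to\Z/p^e\Z$.
Approximate the lift modulo $12p^e\Z_p$ by a conjugation-invariant polynomial function, and average over $\D$.
We obtain a homomorphism $\B/\B^{u'}\to\Z_p$, for some $u'\geq u$, that reduces to $\chi$.
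In particular, $\chi$ kills the torsion of $\B/\B^{u'}$.
Since $\B/\B^u$ is finitely generated, finitely many such $\chi$ separate its $p$-primary torsion.
Take the largest of the corresponding $u'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The assertion on $L_n$ is part of Proposition~\ref{prop:rank}.
Taking $N=n$ in Proposition~\ref{prop:legs}, we see that $\s_n$ maps the kernel of $\eta\colon\A^c_{n,2}\to\gr^{n-2}\B$ into $L_n$.
Thus $\s_n$ induces a surjection
\[
\A^c_{n,0}\oplus\A^c_{n,1}\oplus\gr^{n-2}\B\to(Y_n\IC/Y_{n+1})/L_n.
\]
We show that its kernel is a $2$-group.
Suppose that $\s_n(J_0+J_1+J_2)\in L_n$.
By Proposition~\ref{prop:rank} and (J1), the elements $J_0$ and $J_1$ are torsion.
By (J2), we have $2J_0=2J_1=0$, so $J=2J_2$ satisfies $\s_n(J)\in L_n$.
It remains to prove that $\eta(J)$ vanishes after localization at each odd prime $p$.

Let $u'$ be given by Proposition~\ref{prop:prozero} for $p$ and $u=n-1$, and take $N=u'+1\geq n$.
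Let $Z_m$ be the image of $\LL_2\cap Y_m$ in $\LL_2/\LL_3$.
We claim that
\begin{equation}\label{eq:descent}
2Z_m\subset f_2(\B^{m-2})+Z_{m+1}\qquad(2\le m\le N).
\end{equation}
Let $z\in\LL_2\cap Y_m$, and write its class in $Y_m/Y_{m+1}$ as $\s_m(J')$.
By Proposition~\ref{prop:rank} and (J1), the $0$-loop and $1$-loop parts of $J'$ are torsion.
By (J2), the element $2J'$ lies in $\bigoplus_{l\ge2}\A^c_{m,l}$.
Proposition~\ref{prop:legs}(2) now gives $z'\in\LL_2\cap Y_m$ that represents $\s_m(2J')$ and whose image in $\LL_2/\LL_3$ lies in $f_2(\B^{m-2})$.
Then $z^2z'^{-1}\in\LL_2\cap Y_{m+1}$, which proves \eqref{eq:descent}.
Since $Z_{N+1}=0$, we obtain $2^NZ_{n+1}\subset f_2(\B^{n-1})$.

Choose $y$ and $\beta$ for $J$ as in Proposition~\ref{prop:legs}(2).
Since $\s_n(J)\in L_n$, there is $x\in\LL_3$ with $yx^{-1}\in Y_{n+1}$.
Hence $f_2(\beta)\in Z_{n+1}$, and $f_2(2^N\beta-\beta')=0$ for some $\beta'\in\B^{n-1}$.
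By Proposition~\ref{prop:rank}, the element $2^N\beta-\beta'$ is torsion in $\B/\B^{N-1}=\B/\B^{u'}$.
By the choice of $u'$, it vanishes in $(\B/\B^{n-1})\otimes\Z_{(p)}$.
Therefore $\eta(J)=0$ in $\gr^{n-2}\B\otimes\Z_{(p)}$, as required.
\qed

\section{Computation of the group $Y_n\IC/Y_{n+1}$}\label{sec:comp}

\subsection{Elements of order $3$}
For a word $w=a_1\cdots a_m$ in the labels, with $m\ge2$, put $w'=a_1\cdots a_{m-1}$, $w^{\mathrm{rev}}=a_m\cdots a_1$, and
\[
\Theta(w)=\theta(w;w';w')\in\A^c_{3m,2}.
\]
The version of \eqref{eq:vertex} with right multiplication gives $3\Theta(w)=0$, as noted in \cite[Remark~4.7]{NSS24}.

\begin{proposition}\label{prop:three}
\textup{(1)} We have $\eta(\Theta(w))=(-1)^m\eta(\Theta(w^{\mathrm{rev}}))$.

\textup{(2)} If $m$ is even, there is a homomorphism, natural in $F$,
\[
E\colon\gr^{3m-2}\B\to\Sym^{3m}(H)\otimes\Q/\Z[\tfrac12]
\]
such that $E(\eta(\Theta(w)))=-\frac23(a_1\cdots a_m)^3$.
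\end{proposition}

\begin{proof}
(1) Let $W'\in\Z[F]$, $x\in F$, and $W=W'(x-1)$.
By \eqref{eq:triples}, we have $\ang{W'x;W'x;W'x}=\ang{W';W';W'}$.
Substituting $W'x=W'+W$ and using the symmetry of the three entries, we obtain
\begin{equation}\label{eq:third}
-\ang{W;W;W}=3\bigl(\ang{W;W';W'}+\ang{W;W;W'}\bigr).
\end{equation}
As $\B$ is free, $\tau(W)=-\frac13\ang{W;W;W}$ is a well-defined element of $\B$.

Take $W=(x_{a_1}-1)\cdots(x_{a_m}-1)$.
By \eqref{eq:third}, the element $\tau(W)$ lies in $\B^{3m-2}$ and lifts $\eta(\Theta(w))$.
Likewise, for $W^*=(x_{a_m}^{-1}-1)\cdots(x_{a_1}^{-1}-1)$, the element $\tau(W^*)$ lifts $(-1)^{3m-2}\eta(\Theta(w^{\mathrm{rev}}))$.
The inversion symmetry in \eqref{eq:triples} gives $\tau(W)=\tau(W^*)$.

(2) Let $\omega$ be a primitive cube root of unity, and let $h_i\in H$ be the class of $g_i$.
Define $E\ang{g_1;g_2;g_3}\in\Sym^{3m}(H)\otimes\Q$ to be the part of degree $3m$ of
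\[
\exp(h_1+\omega h_2+\omega^2h_3)+\exp(h_1+\omega^2h_2+\omega h_3).
\]
This is invariant under translations because $1+\omega+\omega^2=0$.
It is invariant under permutations and inversion because $6$ divides $3m$.
Hence it is defined on $\B$.

Each exponential is multiplicative on $F^3$.
In a product of $3m-1$ factors $\exp(\lambda)-1$, with $\lambda\in H\otimes\Z[\omega]$, the part of degree $3m$ has no denominator other than $2$.
Thus $E(\B^{3m-1})\subset\Sym^{3m}(H)\otimes\Z[\frac12]$, and $E$ induces a map on $\gr^{3m-2}\B$ as stated.
Finally, $E\ang{W;W;W}=2(a_1\cdots a_m)^3$ since $1\cdot\omega\cdot\omega^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}\textup{(1)}]
Put $m=2k$, and choose one word $w$ for each of the $\binom{2g+m-1}{m}$ commutative monomials of degree $m$.
By Theorem~\ref{thm:main} and Proposition~\ref{prop:three}(2), the elements $\s_{3m}(\Theta(w))$ are linearly independent over $\Z/3\Z$.
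\end{proof}

\subsection{Computation of $Y_6\IC/Y_7$}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Take $N=6$.
By Proposition~\ref{prop:rank}, the group $\LL_3$ has a subnormal series whose factors are quotients of $\A^c_{4,3}$, $\A^c_{5,3}$, $\A^c_{6,3}$, and $\A^c_{6,4}$ by finite subgroups.
These modules are free by (J3), so $\LL_3$ is torsion-free.

Let $J=\Theta(ab)-\Theta(ba)=\theta(ab;a;a)-\theta(ba;b;b)$.
By Proposition~\ref{prop:three}(1), we have $\eta(J)=0$.
Proposition~\ref{prop:legs} then shows that $\s_6(J)\in\LL_3$.
Since $3J=0$, we conclude that $\s_6(J)=0$.

By (J1) and (J3), the kernel of $\s_6$ lies in the $\Z/3\Z$-vector space with basis $\{\Theta(ab)\}_{a,b}$, and $\s_6$ maps this space onto $\tor(Y_6\IC/Y_7)$.
The relations just found give a surjection $\Sym^2(H/3H)\to\tor(Y_6\IC/Y_7)$.
It is injective by the case $k=1$ of Theorem~\ref{thm:torsion}(1).
This also determines $\Ker\s_6$.

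Every torsion element has the form $f_2(\beta)$ modulo $\LL_3$, with $\beta\in\B^4$.
By Theorem~\ref{thm:main}, the value $E(\beta)$ modulo $\Z[\frac12]$ depends only on the element.
Up to a non-zero scalar, this value is the cube of the corresponding element of $\Sym^2(H/3H)$.
The maps $f_2$ and $E$ commute with the mapping class group, and cubing is an equivariant injection $\Sym^2(H/3H)\to\Sym^6(H/3H)$.
Hence the isomorphism is equivariant.
\end{proof}

\subsection{Elements of arbitrary odd order}
Assume $g\ge2$.
Let $x,y,z$ be three distinct labels, and use the same letters for the corresponding generators of $F$.
Put $y_j=\operatorname{ad}_x^j(y)\in T(H)$, and abbreviate $\theta(v_1;v_2;1)$ to $\theta(v_1;v_2)$.
Define
\[
D_{j,a,b}=\theta(y_jx^a;x^bz)-\theta(x^az;y_jx^b)\in\A^c_{j+a+b+4,\,2}\qquad(j,a,b\ge0).
\]

\begin{lemma}\label{lem:Dtorsion}
If $j\ge1$, then $D_{j,a,b}$ is a torsion element.
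\end{lemma}

\begin{proof}
Subtracting the left and right versions of \eqref{eq:vertex} gives, for a Lie element $w$,
\begin{equation}\label{eq:ad}
\theta([w,v_1];v_2)+\theta(v_1;[w,v_2])=0.
\end{equation}
Define linear maps $P$ and $P'$ on $\Z[\sigma,\xi_1,\xi_2]$ by sending $\sigma^j\xi_1^a\xi_2^b$ to $\theta(y_jx^a;x^bz)$ and to $\theta(x^az;y_jx^b)$, respectively.
Put $\mu=\sigma^j\xi_1^a\xi_2^b(\xi_1+\sigma)^c(\xi_2+\sigma)^d$.
The identity $xy_j=y_jx+y_{j+1}$ and \eqref{eq:ad} with $w=x$ give, by induction on $c$ and $d$,
\begin{equation}\label{eq:PP}
\theta(x^cy_jx^a;x^bzx^d)=P(\mu),\qquad\theta(x^azx^c;x^dy_jx^b)=P'(\mu).
\end{equation}

Let $v=y_{j-1}$.
Add the instances $(w,v_1,v_2)=(v,x^c,zx^d)$ and $(z,x^c,x^dv)$ of \eqref{eq:ad}.
The result is
\[
\theta([v,x^c];zx^d)+\theta([z,x^c];x^dv)+\theta(x^c;[vz,x^d])=0.
\]
The last term vanishes by \eqref{eq:ad} with $w=x$.
By \eqref{eq:PP}, the map $P-P'$ therefore kills
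\[
\sigma^{j-1}\bigl((\xi_1+\sigma)^c-\xi_1^c\bigr)(\xi_2+\sigma)^d\qquad(j\ge1,\ c,d\ge0).
\]
Over $\Q$, these polynomials span the ideal generated by $\sigma$.
Since $D_{j,a,b}=(P-P')(\sigma^j\xi_1^a\xi_2^b)$, the lemma follows.
\end{proof}

We next construct an invariant that detects these elements.
Let $Q\ge2$ and $R=\Z[t^{\pm1}]/(t^Q-1)$.
For $j\ge1$, evaluation of the cofactor at $t=1$ gives an isomorphism
\begin{equation}\label{eq:grR}
(t-1)^jR/(t-1)^{j+1}R\cong\Z/Q\Z.
\end{equation}
Indeed, $(t-1)R\cong\Z[t]/(1+t+\dots+t^{Q-1})$, and in this ring $t-1$ is a non-zero-divisor with quotient $\Z/Q\Z$.

For $k\ge1$ and $\nu\in\Z$, consider the Gaussian binomial coefficient
\[
c_k(\nu)=\prod_{i=1}^{k-1}\frac{t^{\nu-i}-1}{t^i-1}\in\Z[t^{\pm1}].
\]
It satisfies $(t^\nu-1)c_k(\nu)=(t^k-1)c_{k+1}(\nu+1)$.
Fix positive multiples $k_1,k_2$ of $Q$, and put $K=k_1+k_2$.
The group $\D$ acts on $\Z^2$ by abelianizing the formulas of Section~\ref{subsec:inv}.
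For $\nu\in\Z^2$, set
\[
C(\nu)=\sum_{\gamma\in\D}\det(\gamma)\,c_{k_1}\bigl((\gamma\nu)_1\bigr)\,c_{k_2}\bigl((\gamma\nu)_2\bigr).
\]
The ideal $\mathfrak a_\nu=(t^{\nu_1}-1,t^{\nu_2}-1)$ depends only on $\gcd(\nu_1,\nu_2)$, so it annihilates $C(\nu)$ in $R$.

Let $\alpha\colon F\to\Z$ be the exponent sum of $x$.
Let $\partial_y,\partial_z\colon F\to\Z[t^{\pm1}]$ be the Fox derivatives followed by $h\mapsto t^{\alpha(h)}$, and let a bar denote $t\mapsto t^{-1}$.
Define
\[
\Psi\ang{g_1;g_2;1}=C\bigl(\alpha(g_1),\alpha(g_2)\bigr)\bigl(\partial_yg_1\,\overline{\partial_zg_2}-\partial_yg_2\,\overline{\partial_zg_1}\bigr)\in R.
\]

\begin{lemma}\label{lem:Psi}
This defines a homomorphism $\Psi\colon\B\to R$, and $\Psi(\B^u)\subset(t-1)^{u-K}R$ for $u\ge K$.
\end{lemma}

\begin{proof}
Put $\nu=(\alpha(g_1),\alpha(g_2))$.
We may compute the second factor modulo $\mathfrak a_\nu$.
Modulo this ideal, conjugation by $h$ multiplies all four derivatives by $t^{\alpha(h)}$, so the second factor is unchanged.
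Moreover, $\partial_y$ and $\partial_z$ become homomorphisms on the subgroup generated by $g_1$ and $g_2$.
Hence $\gamma\in\D$ multiplies the second factor by $\det\gamma$.
It does the same to $C(\nu)$, so $\Psi$ is well defined.

Say that a $\Z[t^{\pm1}]$-valued function on a group has degree at most $d$ if, for all $u\geq d$, it maps the $u$th power of the augmentation ideal into $(t-1)^{u-d}\Z[t^{\pm1}]$.
These bounds add under products of functions, and they are preserved by composition with homomorphisms.
The functions $\partial_y,\partial_z$ and their conjugates have degree at most $1$.
The numerator of $c_k(\nu)$ is a polynomial in $t^\nu$, so its $u$th difference in $\nu$ is divisible by $(t-1)^u$.
The denominator vanishes to order $k-1$ at $t=1$.
Hence $c_k$ has degree at most $k-1$.
The total is $(k_1-1)+(k_2-1)+2=K$.
\end{proof}

\begin{lemma}\label{lem:value}
For $j\ge1$, the element $\eta(D_{j,a,b})$ has a lift $\widetilde D\in\B^{j+a+b+2}$ with $\Psi(\widetilde D)\in(t-1)^jR$.
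If $(a,b)=(k_1-1,k_2-1)$, with $k_1>k_2$ both even, then the class of $\Psi(\widetilde D)$ in \eqref{eq:grR} is $4\bigl(3-\binom ab\bigr)$.
\end{lemma}

\begin{proof}
In $\Z[F]$, put $X=x-1$, $Z=z-1$, and
\[
V=\operatorname{ad}_x^j(y-1)=\sum_i(-1)^i\tbinom ji\,x^{j-i}(y-1)x^i.
\]
Take $\widetilde D=\ang{VX^a;X^bZ;1}-\ang{X^aZ;VX^b;1}$.
The map $\Psi$ vanishes when one of $g_1,g_2$ is a power of $x$.
A direct substitution therefore gives
\begin{align*}
\Psi\ang{Vx^{\nu_1};x^{\nu_2}Z;1}&=(t-1)^j\,t^{-\nu_2}\,C(\nu_1+j,\nu_2),\\
\Psi\ang{x^{\nu_1}Z;Vx^{\nu_2};1}&=-(t-1)^j\,t^{-\nu_1}\,C(\nu_1,\nu_2+j).
\end{align*}
We obtain $\Psi(\widetilde D)$ by subtracting these and taking the $a$th difference in $\nu_1$ and the $b$th difference in $\nu_2$ at $\nu=0$.
This proves the first assertion.

Now let $(a,b)=(k_1-1,k_2-1)$.
At $t=1$, the function $c_k(\nu)$ is the polynomial $\binom{\nu-1}{k-1}$, so $C$ has total degree at most $a+b$.
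The required class is thus twice the coefficient of $\nu_1^a\nu_2^b$ in $\sum_\gamma\det(\gamma)(\gamma\nu)_1^a(\gamma\nu)_2^b$.
The elements $\gamma$ and $-\gamma$ contribute equally.
Since $a>b$ are odd, the contributions are as follows.
\[
\begin{array}{c|c|c}
\pm\gamma\nu&\det\gamma&\text{contribution}\\\hline
(\nu_1,\nu_2)&1&1\\
(\nu_2,\nu_1)&-1&0\\
(\nu_1-\nu_2,-\nu_2)&-1&1\\
(-\nu_2,\nu_1-\nu_2)&1&0\\
(\nu_2-\nu_1,-\nu_1)&1&-\binom ab\\
(-\nu_1,\nu_2-\nu_1)&-1&1
\end{array}
\]
The last column sums to $3-\binom ab$, which gives the stated value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}\textup{(2)}]
Put $Q=p^e$.
For $1\le i\le\rho$, let $\Psi_i$ be the invariant associated with $(k_1,k_2)=(2piQ,2Q)$, and put
\[
j_i=n-2-2Q(pi+1),\qquad D_i=D_{j_i,\,2piQ-1,\,2Q-1}\in\A^c_{n,2}.
\]
The hypothesis on $n$ gives $j_1>\dots>j_\rho\ge1$.
By Lemma~\ref{lem:Psi} and \eqref{eq:grR}, the map $\Psi_i$ induces a homomorphism
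\[
\psi_i\colon\gr^{n-2}\B\to(t-1)^{j_i}R/(t-1)^{j_i+1}R\cong\Z/Q\Z.
\]
If $i'<i$, then $j_{i'}>j_i$, so Lemma~\ref{lem:value} gives $\psi_i(\eta(D_{i'}))=0$.
By Lucas' theorem, $\binom{2piQ-1}{2Q-1}\equiv 2pi-1\equiv-1\pmod p$.
Hence $\psi_i(\eta(D_i))\equiv16\pmod p$, which is a unit.
The matrix $\bigl(\psi_i(\eta(D_{i'}))\bigr)$ is therefore invertible over $\Z/Q\Z$.

By Lemma~\ref{lem:Dtorsion}, the elements $\s_n(D_i)$ generate a finite subgroup of $Y_n\IC/Y_{n+1}$.
By Theorem~\ref{thm:main}, this subgroup maps onto $(\Z/Q\Z)^\rho$, so it contains a copy of that group.
The last assertion follows by applying this to each primary component of a finite abelian group of odd order.
\end{proof}

\end{document}
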